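\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand\proof{\emph{Proof.} }
\newcommand\qed{\hfill $\Box$}
\newcommand\nat{\mathbb{N}}
\newcommand\real{\mathbb{R}}
\newcommand\cont{\mathfrak{c}}
\newcommand\diff{\smallsetminus}
\newcommand\aeq{\subseteq^*}
\newcommand\Boxes{\mathcal{B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\env}{env}

\begin{document}

\title{Baire Measures without Borel Extensions\\ on Normal Realcompact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent The measure extension problem asks whether every Baire
  probability measure on a normal space extends to a Borel measure.  A
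  counterexample in ZFC was obtained very recently.  Its measure is
  two-valued, and exists only because the underlying space is not
  realcompact.  We show that the answer remains negative, in ZFC, for
  realcompact spaces and atomless measures.  Explicitly, we refine the
  usual topology of $[0,1]$ to a collectionwise normal topology, and we
  extend Lebesgue measure from the usual Borel sets to the Baire sets
  of the new topology, without changing its measure algebra.  The
  resulting Baire measure is singular with respect to every finite
  Borel measure on the new space.  The same construction shows that
  every atomless probability algebra is the measure algebra of a
  counterexample.  Our main tool is a $\sigma$-ideal that is defined
  before the topology, and that contains all the sets on which the
  accumulation property we need might fail.

  Subject classification: 28C15, 54D15, 54D60, 54G20.
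\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A classical theorem of Ma\v r\'\i k \cite{Marik} says that every
finite Baire measure on a normal, countably paracompact space extends
to a regular Borel measure.  Baire measures are what one obtains by
representing functionals on spaces of continuous maps, and Borel
measures are what one needs in order to measure arbitrary open and
closed sets.  One would therefore like to know whether normality alone
allows one to pass from the former to the latter, even at the price of
losing regularity.

This is the \emph{measure extension problem}; see
\cite{Wheeler,OhtaTamano,KM} for its history.  Any counterexample must
be a Dowker space, namely a normal space that is not countably
paracompact.  Fremlin built one from the axiom $\clubsuit$
\cite[\S439]{Fremlin}.  Kojman and Michalewski \cite{KM} showed that
the ZFC Dowker space of Kojman and Shelah \cite{KS} is not a
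counterexample, and that Rudin's \cite{Rudin} is not one either, unless
the continuum is real-valued measurable.  The recent preprint
\cite[Corollary~6.18]{Pspace} gives a counterexample in ZFC, on a
$P$-space of cardinality $\aleph_2$.

The measure in that last example only takes the values $0$ and $1$.
Such a measure is a Dirac mass at a point that is missing from the
space, and the spaces with no such missing point are exactly the
realcompact spaces.  Moreover, in the absence of real-valued measurable
cardinals, a $P$-space carries no atomless Baire probability measure at
all (Remark~\ref{rem:Pspace}).  This leaves two questions, which to my
knowledge had no answer in ZFC:
\begin{enumerate}
\item Does every Baire probability measure on a normal
  \emph{realcompact} space have a Borel extension?
\item Does every \emph{atomless} Baire probability measure on a normal
  space have a Borel extension?
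\end{enumerate}
We answer both in the negative, by a single example
(Theorem~\ref{thm:interval}).  The space is $[0,1]$, with a
collectionwise normal topology that is finer than the usual one.  The
measure agrees with Lebesgue measure on the usual Borel sets, and has
the same measure algebra.  We make no assumption on cardinal
arithmetic or on real-valued measurable cardinals.

Several ingredients are borrowed.  Our space has countably many
discrete layers, and each point outside the bottom layer is the limit
of a filter on the layer below, as in the Dowker spaces of de Caux
\cite{deCaux} and Balogh \cite{Balogh}.  As in Balogh's space, the
filters are indexed by subsets of the space, and a point only reads the
traces of those subsets on a countable set; we use this in the form of
the Engelking-Kar\l owicz theorem \cite{EK}.  Juh\'asz, Kunen and Rudin
\cite{JKR} obtained a Dowker space by refining the topology of a set of
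reals, under the continuum hypothesis.  Our last step, where one notes
that all subsets are Borel and appeals to a theorem of Ulam, is also
that of \cite{Pspace}.

The difference lies in the choice of negligible sets.  In
\cite{deCaux,Pspace}, they are the sets that are bounded in some
ordinal coordinate.  We need an ideal that contains the Lebesgue null
sets, and ZFC says little about the combinatorics of the latter.  Hence
we do not try to prove an accumulation property relative to a given
ideal.  We declare that the sets where that property fails are
negligible, we check that countably many of them never cover a set of
positive measure, and we define the topology afterwards.

\subsection{Outline}

Section~\ref{sec:basics} fixes terminology, and introduces the
probability spaces to which our construction applies.  We build the
$\sigma$-ideal of small sets in Section~\ref{sec:small}, without any
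topology.  In Section~\ref{sec:topology} we define the topology.  We
show that small closed sets have clopen neighborhoods that are
organized as forests, and that the other closed sets propagate upwards
through the layers.  Collectionwise normality follows.  We construct
the Baire measure, and show that it has no Borel extension, in
Section~\ref{sec:measure}.  We specialize this to $[0,1]$ and to Cantor
cubes in Section~\ref{sec:cases}, and we list a few remaining problems
in Section~\ref{sec:open}.

\section{Basics}
\label{sec:basics}

\subsection{General Topology}

Our reference on topology is \cite{Engelking}.  Normal spaces are
Hausdorff.  A family ${(F_t)}_{t \in \Theta}$ of subsets of a space is
\emph{discrete} if and only if every point has a neighborhood that
meets at most one $F_t$.  The members of a discrete family of closed
sets are pairwise disjoint, and the union of any subfamily is closed.
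A Hausdorff space is \emph{collectionwise normal} if and only if the
members of every discrete family of closed sets have pairwise disjoint
open neighborhoods.  This implies normality.  We write $\cont$ for
$2^{\aleph_0}$, and countable sets may be finite.

\subsection{Measures}

All measures are non-negative and countably additive.  The \emph{Baire}
$\sigma$-algebra of a space is the smallest one that makes all
continuous real-valued maps measurable.  It contains the clopen sets,
and is included in the \emph{Borel} $\sigma$-algebra, which is
generated by the open sets.  A Tychonoff space is \emph{realcompact} if
and only if every $\{0,1\}$-valued Baire probability measure on it is a
Dirac mass; this characterization is due to Hewitt \cite{Hewitt}.  The
\emph{measure algebra} of a measure is its $\sigma$-algebra modulo null
sets.

\begin{fact}[Ulam \cite{Ulam}]
  \label{fact:Ulam}
  Every finite measure defined on all subsets of $\omega_1$ is
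  concentrated on a countable set.
\end{fact}

\subsection{Ground Spaces}

Let $(X, \Sigma, \lambda)$ be a complete probability space.  The words
\emph{measurable} and \emph{null} will refer to $\Sigma$ and $\lambda$.
A subset of $X$ is \emph{thick} if and only if it meets every non-null
measurable set.  A family of measurable sets \emph{almost covers}
$G \in \Sigma$ if and only if some countable subfamily covers $G$ up to
a null set.

A \emph{lifting} is a Boolean homomorphism
$\rho \colon \Sigma \to \Sigma$ that maps null sets to $\emptyset$, and
such that $\rho (E)$ differs from $E$ by a null set for every
$E \in \Sigma$.  We call \emph{lifted} the sets of the form $\rho (E)$.
They form a Boolean algebra, they are fixed by $\rho$, and the only
null lifted set is empty.  In particular, if $E$ is lifted and
$E \diff G$ is null, where $G \in \Sigma$, then $E \subseteq \rho (G)$.

\begin{defi}[Ground space]
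  \label{defn:ground}
  A \emph{ground space} is a complete probability space
  $(X, \Sigma, \lambda)$ with a lifting $\rho$, such that:
  \begin{enumerate}
  \item all one-element sets are null, and the lifted sets separate
    the points of $X$;
  \item the cardinality $\kappa$ of $X$ satisfies
    $\kappa^{\aleph_0} = \kappa$;
  \item $X$ can be partitioned into $\kappa$ thick sets.
  \end{enumerate}
\end{defi}

Condition~(3) is usually obtained by Bernstein's argument, which we
recall.

\begin{lem}
  \label{lemma:Bernstein}
  Let $X$ have infinite cardinality $\kappa$.  Let $\mathcal K$ be a
  family of at most $\kappa$ subsets of $X$, each of cardinality
  $\kappa$, such that every non-null measurable set contains a member
  of $\mathcal K$.  Then $X$ can be partitioned into $\kappa$ thick
  sets.
\end{lem}
\proof We enumerate $\mathcal K \times \kappa$ in order type $\kappa$,
and we choose pairwise distinct points $x_{K, \alpha} \in K$ by
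induction.  The sets $\{x_{K, \alpha} \mid K \in \mathcal K\}$,
$\alpha < \kappa$, are thick and pairwise disjoint.  We add the
remaining points to any one of them.  \qed

\begin{exa}
  \label{exa:interval}
  Let $\lambda$ be Lebesgue measure on $X = [0,1]$.  For each
  $x \in X$, the measurable sets that have density $1$ at $x$, relative
  to $[0,1]$, form a proper filter in $\Sigma$.  We extend it to an
  ultrafilter $\mathcal U_x$ of $\Sigma$, and we let
  $\rho (E) = \{x \mid E \in \mathcal U_x\}$.  The set $\rho (E)$
  contains every density point of $E$ and no density point of its
  complement, so $\rho$ is a lifting by Lebesgue's density theorem.
  For every relatively open interval $U$ of $[0,1]$, we have
  \begin{equation}
    \label{eq:strong}
    U \subseteq \rho (U) \subseteq \overline U,
  \end{equation}
  so the lifted sets separate points.  Lemma~\ref{lemma:Bernstein}
  applies to the family of non-null compact sets, with
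  $\kappa = \cont$.  Hence this is a ground space.
\end{exa}

\begin{exa}
  \label{exa:cube}
  Let $\theta$ be an infinite cardinal, and $\lambda$ be the completed
  product of fair coin measures on $X = \{0,1\}^\theta$.  This is the
  completed Haar measure, and it has a lifting such that
  $U \subseteq \rho (U)$ for every open set $U$ \cite{IT} (see also
  \cite[\S453]{Fremlin}).  Clopen sets are then lifted, and they
  separate points.  Lemma~\ref{lemma:Bernstein} applies, with
  $\kappa = 2^\theta$, to the sets $K \times \{0,1\}^{\theta \diff a}$,
  where $a \subseteq \theta$ is countably infinite and
  $K \subseteq \{0,1\}^a$ is compact and of positive measure.  Hence
  this is a ground space, too.
\end{exa}

Until the end of Section~\ref{sec:measure}, we fix a ground space
$(X, \Sigma, \lambda, \rho)$, of cardinality $\kappa$.  Note that
$\kappa \geq \cont$.

\section{The Ideal of Small Sets}
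\label{sec:small}

\subsection{Levels and Labels}

Let $I$ be the set of all subsets of $X$, and let
$C = X \cup \{\bot\}$, where $\bot \not\in X$.  For now, $I$ is merely
a set of indices.  The following is an instance of the
Engelking-Kar\l owicz theorem \cite{EK}.

\begin{lem}
  \label{lemma:EK}
  There is a set $\Phi$ of at most $\kappa$ maps from $I$ to $C$ such
  that every partial map from $I$ to $C$ with countable domain extends
  to an element of $\Phi$.
\end{lem}
\proof Let $a$ be a countable subset of $X$, and $h$ be a map from
some countable family of subsets of $a$ to $C$.  We let
$\varphi_{a,h} (N)$ be $h (N \cap a)$ when the latter is defined, and
$\bot$ otherwise.  There are at most
$\kappa^{\aleph_0} \cdot (\cont \cdot \kappa)^{\aleph_0} = \kappa$ such
maps.  Given a partial map $p$ with countable domain, there is a
countable set $a$ on which the elements of $\dom p$ have pairwise
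distinct traces.  Letting $h (N \cap a) = p (N)$ for $N \in \dom p$, we
obtain a map $\varphi_{a,h}$ that extends $p$.  \qed

\medskip
Using Definition~\ref{defn:ground}~(3), we give each point $x \in X$ a
\emph{level} $\ell (x) \in \nat$ and a \emph{label}
$\varphi_x \in \Phi$, in such a way that all the sets
\[
  X_{n, \varphi} = \{x \in X \mid \ell (x) = n,\ \varphi_x = \varphi\}
  \qquad (n \in \nat,\ \varphi \in \Phi)
\]
are thick.  We write $X_n$ for the set of points of level $n$.  For
every $N \in I$, let
\[
  S_N = \{x \in X \mid \varphi_x (N) \neq \bot\}.
\]
A \emph{condition} is a partial map $q$ from $I$ to $C$ with finite
domain, and $[q]$ denotes the set of points $x$ such that $\varphi_x$
extends $q$.

\subsection{Free Families of Boxes}

\begin{defi}[Free family, residue]
  \label{defn:free}
  A \emph{box} is a pair $(E, q)$ of a measurable set $E$ and a
  condition $q$.  A family $\Boxes$ of boxes is \emph{free over}
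  $G \in \Sigma$ if and only if, for every countable subset $J$ of $I$,
  the family
  \[
    \{E \mid (E, q) \in \Boxes,\ \dom q \cap J = \emptyset\}
  \]
  almost covers $G$.  In that case, we call \emph{residue} the set
  \[
    R (G, \Boxes) = G \diff \bigcup_{(E, q) \in \Boxes} (E \cap [q]).
  \]
\end{defi}

\begin{defi}[Small set]
  \label{defn:small}
  A subset of $X$ is \emph{small} if and only if it is included in the
  union of a null set, of countably many sets $S_N$ with $N \in I$, and
  of countably many residues.  It is \emph{large} otherwise.  We write
  $A \aeq B$ if and only if $A \diff B$ is small.
\end{defi}
The small sets are closed under subsets and countable unions.  Making
residues small is reminiscent of the defining property of the
hereditarily finally dense sets of Hajnal and Juh\'asz \cite{HJ}, where
certain sets of this kind are required to be finite or countable.  In
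our case, all that has to be proved is that there are not too many
small sets.

\begin{lem}
  \label{lemma:select}
  Let $\Boxes$ be free over $G$, and $J$ be a countable subset of $I$.
  There are countably many boxes $(E_\alpha, q_\alpha)$ in $\Boxes$
  such that the sets $\dom q_\alpha$ are pairwise disjoint and disjoint
  from $J$, and such that $G \diff \bigcup_\alpha E_\alpha$ is null.
\end{lem}
\proof We choose them by induction on the countable ordinal $\alpha$.
Let $G_\alpha = G \diff \bigcup_{\beta < \alpha} E_\beta$.  If
$G_\alpha$ is null, then we stop.  Otherwise, we apply
Definition~\ref{defn:free} to the countable set
$J \cup \bigcup_{\beta < \alpha} \dom q_\beta$.  We obtain a box
$(E_\alpha, q_\alpha) \in \Boxes$ such that $\dom q_\alpha$ is disjoint
from that set and $E_\alpha \cap G_\alpha$ is not null.  The sets
$E_\alpha \cap G_\alpha$ are pairwise disjoint and of positive measure,
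so the process stops before $\omega_1$.  \qed

\begin{prop}
  \label{prop:proper}
  For every measurable set $E$ and every $n \in \nat$, $E \cap X_n$ is
  small if and only if $E$ is null.  In particular, a measurable set is
  small if and only if it is null.
\end{prop}
\proof Null sets are small by definition.  Conversely, let us assume
that
\[
  E \cap X_n \subseteq Z \cup \bigcup_{N \in J} S_N \cup
  \bigcup_{k \in \nat} R (G_k, \Boxes_k),
\]
where $Z$ is null, $J$ is countable, and each $\Boxes_k$ is free over
$G_k$.

We build partial maps $p_0 \subseteq p_1 \subseteq \cdots$ from $I$ to
$C$, with countable domains.  The map $p_0$ is constant with value
$\bot$ on $J$.  Given $p_k$, we apply Lemma~\ref{lemma:select} to
$\Boxes_k$ and to $\dom p_k$.  This yields countably many boxes
$(E_{k\alpha}, q_{k\alpha})$ of $\Boxes_k$ such that
$Z_k = G_k \diff \bigcup_\alpha E_{k\alpha}$ is null.  Since all the
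domains involved are disjoint,
$p_{k+1} = p_k \cup \bigcup_\alpha q_{k\alpha}$ is a partial map.  By
Lemma~\ref{lemma:EK}, some $\varphi \in \Phi$ extends $\bigcup_k p_k$.

Let $x \in X_{n, \varphi}$.  Since $\varphi$ extends $p_0$, $x$ is in
no $S_N$ with $N \in J$.  Since $x$ is in every $[q_{k\alpha}]$, it can
only be in $R (G_k, \Boxes_k)$ if it is in $Z_k$.  Therefore the
measurable set $E \diff (Z \cup \bigcup_k Z_k)$ does not meet the thick
set $X_{n, \varphi}$.  It must be null, and so must $E$.  \qed

\subsection{Envelopes}

\begin{lem}
  \label{lemma:env}
  For every subset $A$ of $X$, there is a unique lifted set $\env A$,
  the \emph{envelope} of $A$, such that for every measurable set $E$:
  \begin{enumerate}
  \item $A \aeq E$ if and only if $\env A \diff E$ is null.
  \end{enumerate}
  In particular, $A \aeq \env A$.  Moreover:
  \begin{enumerate}
    \setcounter{enumi}{1}
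  \item for every measurable set $E$, $A \cap E$ is small if and only
    if $\env A \cap E$ is null;
  \item $A$ is small if and only if $\env A$ is null, if and only if
    $\env A$ is empty.
  \end{enumerate}
\end{lem}
\proof The measurable sets $E$ such that $A \aeq E$ are closed under
countable intersections, so there is one of least measure, say $E_0$.
We let $\env A = \rho (E_0)$.  If $A \aeq E$, then $A \aeq E_0 \cap E$,
so $E_0 \diff E$ is null by minimality.  Conversely, if $E_0 \diff E$
is null, then $A \aeq E_0 \aeq E$.  This proves~(1).  Any two lifted
sets satisfying~(1) differ by a null set, hence are equal.  Item~(2)
is~(1) applied to $X \diff E$, and~(3) follows by taking $E = X$
in~(2).  \qed

\section{The Topology}
\label{sec:topology}

\subsection{Basic Sets}

We now use the fact that the indices in $I$ are subsets of $X$.  For
every small set $N$, we let
\[
  O_N = N \cup S_N.
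\]
This is a small set.  For every $y \in X$ and every small set $N$, we
let $a_y (N) = y$ if $y \in O_N$, and $a_y (N) = \bot$ otherwise.

\begin{defi}[Basic set, open set]
  \label{defn:top}
  Let $y \in X_{n+1}$.  A \emph{basic set for $y$} is a set of the form
  \[
    X_n \cap E \cap [q],
  \]
  where $E$ is a lifted set containing $y$, and $q$ is the restriction
  of $a_y$ to a finite family of small sets.  A subset $U$ of $X$ is
  \emph{open} if and only if, for every $y \in U$ of non-zero level,
  $U$ contains a basic set for $y$.
\end{defi}
The basic sets for a given point are closed under binary intersections,
so this is a topology.  A set $F$ is closed if and only if every point
of non-zero level outside $F$ has a basic set that is disjoint from
$F$.  Beware that a basic set for $y$ does not contain $y$, and need
not be open.

\begin{lem}
  \label{lemma:easy}
  The following hold:
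  \begin{enumerate}
  \item every lifted set is clopen, and $X$ is Hausdorff;
  \item every $X_n$ is a discrete subspace, and every subset of $X$ is
    Borel.
  \end{enumerate}
\end{lem}
\proof (1) If $E$ is lifted and $y \in E \cap X_{n+1}$, then
$X_n \cap E$ is a basic set for $y$.  Hence lifted sets are open.  They
are closed under complements, and they separate points.

(2) Let $X_{<n} = \bigcup_{k<n} X_k$.  For every $A \subseteq X_n$,
the set $X_{<n} \cup A$ is open.  Hence $A$ is open in $X_n$, and is
the difference of the open sets $X_{<n} \cup A$ and $X_{<n}$.  Every
subset of $X$ is a countable union of such sets $A$.  \qed

\subsection{Small Closed Sets}

\begin{prop}
  \label{prop:forest}
  Let $N$ be a small closed set.  Then $O_N$ is clopen.  Moreover, for
  every discrete family ${(F_t)}_{t \in \Theta}$ of closed subsets of
  $X$, there are pairwise disjoint clopen sets $U_t$ such that
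  $F_t \cap O_N \subseteq U_t \subseteq O_N$.
\end{prop}
\proof For every $y \in O_N \cap X_{n+1}$, the set
\[
  K_y = \{x \in X_n \mid \varphi_x (N) = y\}
\]
is a basic set for $y$, and is included in $S_N \subseteq O_N$.  Hence
$O_N$ is open.  Let $y \in X_{n+1} \diff O_N$.  Since $N$ is closed,
$y$ has a basic set disjoint from $N$.  Since $a_y (N) = \bot$,
$X_n \diff S_N$ is also a basic set for $y$.  Their intersection is
disjoint from $O_N$, so $O_N$ is closed.

The sets $K_y$ are pairwise disjoint.  We call $y$ the \emph{parent} of
the elements of $K_y$.  The \emph{path} of a point $x \in O_N$ is the
finite or infinite sequence consisting of $x$, its parent if it has
one, the parent of the latter, and so on.  Let $F = \bigcup_t F_t$.  We
define $U_t$ as the set of points of $O_N$ whose path meets $F$, and
does so for the first time at a point of $F_t$.  The sets $U_t$ are
pairwise disjoint, and $F_t \cap O_N \subseteq U_t$.

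Let $y \in U_t$ be of non-zero level.  Then $y$ is not in the closed
set $F \diff F_t$, so it has a basic set $V \subseteq K_y$ that is
disjoint from $F \diff F_t$.  A point of $V$ is either in $F_t$, or it
is outside $F$ and its path continues with that of $y$.  In both cases,
it is in $U_t$.  Hence $U_t$ is open.

Let $y \in O_N \diff U_t$ be of non-zero level.  Then $y \not\in F_t$,
so $y$ has a basic set $V \subseteq K_y$ that is disjoint from $F_t$.
A point of $V$ is either in $F \diff F_t$, or it is outside $F$ and its
path continues with that of $y$.  In both cases, it is in
$O_N \diff U_t$.  Hence $O_N \diff U_t$ is open.  Since $O_N$ is
closed, so is $U_t$.  \qed

\subsection{Large Closed Sets}

The following lemma connects the topology with the ideal.  It says that
any choice of basic sets for a large set of points yields a free
family, once a finite common part of the conditions has been removed.

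\begin{lem}
  \label{lemma:root}
  Let $T$ be a large subset of $X_{n+1}$, and for each $y \in T$, let
  $V_y = X_n \cap E_y \cap [q_y]$ be a basic set for $y$.  There are a
  large subset $T'$ of $T$, conditions $q'_y$ for $y \in T'$, and a
  small set $Z_0$, such that:
  \begin{enumerate}
  \item $(X_n \cap E_y \cap [q'_y]) \diff Z_0 \subseteq V_y$ for every
    $y \in T'$;
  \item for every small set $Z$, the family of boxes $(E_y, q'_y)$,
    $y \in T' \diff Z$, is free over $\env T'$.
  \end{enumerate}
\end{lem}
\proof For every $k \in \nat$ and every finite subset $D$ of $I$, let
$T_{k,D}$ be the set of points $y \in T$ such that $\dom q_y$ has
exactly $k$ elements and contains $D$.  Since $T$ is large, we can fix
a number $k$ such that $T_{k, \emptyset}$ is large.  Every $D$ such
that $T_{k,D}$ is large has at most $k$ elements, so we can fix a
maximal one.  The elements of $D$ are small sets, since they belong to
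the domain of some $q_y$.  We let
\[
  T' = T_{k,D} \diff \bigcup_{N \in D} O_N,
  \qquad
  Z_0 = \bigcup_{N \in D} S_N.
\]
Then $T'$ is large and $Z_0$ is small.  For $y \in T'$, let $q'_y$ be
the restriction of $q_y$ to $\dom q_y \diff D$.

(1) Let $y \in T'$ and $N \in D$.  Since $y \not\in O_N$, we have
$q_y (N) = a_y (N) = \bot$.  We also have $\varphi_x (N) = \bot$ for
every $x \not\in Z_0$.  Hence $[q'_y] \diff Z_0 \subseteq [q_y]$.

(2) Let $Z$ be small, let $J$ be a countable subset of $I$, and let
$T''$ be the set of points $y \in T' \diff Z$ such that
$\dom q'_y \cap J = \emptyset$.  We have
\[
  T' \diff T'' \subseteq Z \cup \bigcup_{N \in J \diff D} T_{k, D \cup \{N\}},
\]
and the right-hand side is small by the maximality of $D$.  Among the
unions of countably many sets $E_y$ with $y \in T''$, there is one of
largest measure, say $G$.  For every $y \in T''$, $E_y \diff G$ is null
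and $E_y$ is lifted, so $y \in E_y \subseteq \rho (G)$.  Therefore
$T' \aeq T'' \subseteq \rho (G) \aeq G$.  By
Lemma~\ref{lemma:env}~(1), $\env T' \diff G$ is null.  In other words,
the sets $E_y$, $y \in T''$, almost cover $\env T'$.  \qed

\begin{prop}[Propagation]
  \label{prop:propagate}
  For every closed set $F$ and all $m > n$,
  \[
    \env (F \cap X_n) \cap X_m \aeq F.
  \]
\end{prop}
\proof Let $H_n = \env (F \cap X_n)$.  We start with the case
$m = n+1$.  Let us assume that $T = (H_n \cap X_{n+1}) \diff F$ is
large.  Every $y \in T$ has a basic set $V_y$ that is disjoint from
$F$.  We apply Lemma~\ref{lemma:root}, and we let $G = \env T'$ and
$\Boxes = \{(E_y, q'_y) \mid y \in T'\}$.  The family $\Boxes$ is free
over $G$.  Every point of $X_n \cap G$ outside
$Z_0 \cup R (G, \Boxes)$ is in some $V_y$, hence is not in $F$.
Therefore $F \cap X_n \cap G$ is small, and $H_n \cap G$ is null by
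Lemma~\ref{lemma:env}~(2).  Since $T' \subseteq H_n$, $G \diff H_n$ is
null as well.  Hence $G$ is null, which is impossible since $T'$ is
large.

We have shown that
$H_n \cap X_{n+1} \aeq F \cap X_{n+1} \aeq H_{n+1}$.  Hence
$(H_n \diff H_{n+1}) \cap X_{n+1}$ is small, and $H_n \diff H_{n+1}$ is
null by Proposition~\ref{prop:proper}.  This holds for every $n$, so
for all $m > n$ we obtain
$H_n \cap X_m \aeq H_{m-1} \cap X_m \aeq F$.  \qed

\begin{cor}
  \label{corl:disjoint}
  Disjoint closed sets have disjoint envelopes.
\end{cor}
\proof Let $A$ and $B$ be disjoint closed sets, and let
$A_n = \env (A \cap X_n)$ and $B_n = \env (B \cap X_n)$.  Given $n$ and
$n'$, we pick $m > n, n'$.  By Proposition~\ref{prop:propagate},
$A_n \cap B_{n'} \cap X_m \aeq A \cap B = \emptyset$, so
$A_n \cap B_{n'}$ is null by Proposition~\ref{prop:proper}.  Since
$A \aeq \bigcup_n A_n$, the set $\env A$ is included in $\bigcup_n A_n$
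up to a null set, and similarly for $B$.  Hence the lifted set
$\env A \cap \env B$ is null, and is therefore empty.  \qed

\subsection{Collectionwise Normality}

Proposition~\ref{prop:forest} and Corollary~\ref{corl:disjoint} are
enough for normality.  We need one more lemma in order to deal with
uncountable discrete families.

\begin{lem}
  \label{lemma:union}
  The union $F$ of a discrete family ${(F_t)}_{t \in \Theta}$ of small
  closed sets is small.
\end{lem}
\proof Otherwise, $F \cap X_n$ is large for some $n$, so
$H = \env (F \cap X_n)$ is not null.  Since $F$ is closed, the set
$T = H \cap X_{n+1} \cap F$ is large, by
Propositions~\ref{prop:proper} and~\ref{prop:propagate}.  For each
$y \in T$, let $t (y)$ be the index such that $y \in F_{t (y)}$, and
let $V_y$ be a basic set for $y$ that is disjoint from the closed set
$F \diff F_{t (y)}$.  We apply Lemma~\ref{lemma:root}, and we let
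$G = \env T'$.  As before, $G$ is not null, and $G \diff H$ is null.

By induction on $\xi < \omega_1$, we choose countable sets
$Y_\xi \subseteq T'$ such that:
\begin{itemize}
\item the sets $E_y$, $y \in Y_\xi$, almost cover $G$;
\item for all $\eta < \xi$, $z \in Y_\eta$ and $y \in Y_\xi$, we have
  $t (y) \neq t (z)$ and $\dom q'_y \cap \dom q'_z = \emptyset$.
\end{itemize}
This is possible by Lemma~\ref{lemma:root}~(2), which we apply to the
small set $Z = \bigcup_z F_{t (z)}$ and to the countable set
$J = \bigcup_z \dom q'_z$, where $z$ ranges over
$\bigcup_{\eta < \xi} Y_\eta$.

Let $P_0$ and $P_1$ be two disjoint uncountable subsets of $\omega_1$,
and let $\Boxes_j$ be the family of boxes $(E_y, q'_y)$ with
$y \in \bigcup_{\xi \in P_j} Y_\xi$.  A countable subset of $I$ can
only meet countably many of the pairwise disjoint sets
$\bigcup_{y \in Y_\xi} \dom q'_y$, so both $\Boxes_0$ and $\Boxes_1$
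are free over $G$.

Let $x$ be a point of $X_n \cap G$ outside the small set
$Z_0 \cup R (G, \Boxes_0) \cup R (G, \Boxes_1)$.  Then
$x \in V_y \cap V_z$ for two points $y$, $z$ such that
$t (y) \neq t (z)$.  If $x$ were in $F$, it would be in both
$F_{t (y)}$ and $F_{t (z)}$, which is impossible.  Hence
$F \cap X_n \cap G$ is small, so $H \cap G$ is null.  It follows that
$G$ is null, a contradiction.  \qed

\begin{thm}[Collectionwise normality]
  \label{thm:cwn}
  The members of any discrete family ${(F_t)}_{t \in \Theta}$ of closed
  subsets of $X$ have pairwise disjoint clopen neighborhoods.  In
  particular, $X$ is collectionwise normal and zero-dimensional.
\end{thm}
\proof Let $W_t = \env F_t$.  These sets are clopen, and they are
pairwise disjoint by Corollary~\ref{corl:disjoint}.  Hence only
countably many of them are non-null, which means that only countably
many sets $F_t$ are large.  The sets $F_t \diff W_t$ are small and
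closed, and form a discrete family.  By Lemma~\ref{lemma:union}, their
union $N$ is a small closed set.

Let $U_t$ be the sets given by Proposition~\ref{prop:forest}.  The sets
\[
  U_t \cup (W_t \diff O_N), \qquad t \in \Theta,
\]
are clopen and pairwise disjoint.  We have $F_t \cap O_N \subseteq U_t$
and $F_t \diff O_N \subseteq F_t \diff N \subseteq W_t$, so the set of
index $t$ contains $F_t$.  The final claims follow since $X$ is
Hausdorff.  \qed

\section{The Baire Measure}
\label{sec:measure}

\subsection{Existence}

Let $\widetilde\Sigma$ be the family of subsets $A$ of $X$ that differ
from some measurable set $E$ by a small set, and let
$\widetilde\lambda (A) = \lambda (E)$.  This is the usual way of
extending a measure by a $\sigma$-ideal.  The family $\widetilde\Sigma$
is a $\sigma$-algebra.  Since small measurable sets are null
(Proposition~\ref{prop:proper}), $E$ is determined by $A$ up to a null
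set, and disjoint sets $A$ give sets $E$ with null intersections.
Hence $\widetilde\lambda$ is a well-defined probability measure.  It
extends $\lambda$ and vanishes on small sets.

\begin{prop}
  \label{prop:Baire}
  Every Baire subset of $X$ is in $\widetilde\Sigma$.  The restriction
  $\mu$ of $\widetilde\lambda$ to the Baire sets is a Baire probability
  measure, whose measure algebra is isomorphic to that of $\lambda$.
\end{prop}
\proof Let $f \colon X \to \real$ be continuous, and $r \in \real$.
Let $U = \{x \mid f (x) < r\}$, and
$A_k = \{x \mid f (x) \leq r - 1/k\}$ for every $k \geq 1$.  The sets
$A_k$ and $X \diff U$ are closed and disjoint.  By
Corollary~\ref{corl:disjoint} and Lemma~\ref{lemma:env}~(2),
$(X \diff U) \cap \env A_k$ is small.  Therefore
$A_k \aeq \env A_k \aeq U$.  Taking unions over $k$, we see that $U$
differs from the measurable set $\bigcup_k \env A_k$ by a small set.
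Hence $f$ is $\widetilde\Sigma$-measurable, which proves the first
claim.

Mapping a Baire set $A$ to the class of a measurable set that differs
from it by a small set defines a measure-preserving embedding of the
measure algebra of $\mu$ into that of $\lambda$.  It is onto, because
every class contains a lifted set, and lifted sets are clopen.  \qed

\subsection{Singularity}

Every $\widetilde\Sigma$-set is Borel, but so is every other subset of
$X$.  A Borel extension of $\mu$ would therefore be defined on all
subsets.  That is not yet a contradiction, since there may be
real-valued measurable cardinals.  The following lemma reduces the
question to $\omega_1$.

\begin{lem}
  \label{lemma:cover}
  $X$ is the union of $\aleph_1$ clopen sets of $\mu$-measure $0$.
\end{lem}
\proof Let $z_\xi$, $\xi < \omega_1$, be pairwise distinct points.  The
sets $N_\xi = \{z_\xi\}$ are null and closed, so the sets $O_{N_\xi}$
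are small and clopen, by Proposition~\ref{prop:forest}.  Let $q_\xi$ be
the condition with domain $\{N_\xi\}$ that maps $N_\xi$ to $z_\xi$.
The family $\Boxes = \{(X, q_\xi) \mid \xi < \omega_1\}$ is free over
$X$, and $[q_\xi] \subseteq S_{N_\xi} \subseteq O_{N_\xi}$.  Hence the
closed set
\[
  N = X \diff \bigcup_{\xi < \omega_1} O_{N_\xi}
\]
is included in $R (X, \Boxes)$, and is therefore small.  By
Proposition~\ref{prop:forest} again, $O_N$ is small and clopen.
Together with the sets $O_{N_\xi}$, it covers $X$.  \qed

\begin{thm}[No Borel extension]
  \label{thm:singular}
  Every finite Borel measure $\nu$ on $X$ is concentrated on a Baire
  set of $\mu$-measure $0$.  In particular, $\mu$ has no Borel
  extension.
\end{thm}
\proof Let ${(Q_\xi)}_{\xi < \omega_1}$ be the cover given by
Lemma~\ref{lemma:cover}, and let $g (x)$ be the least $\xi$ such that
$x \in Q_\xi$.  By Lemma~\ref{lemma:easy}~(2), the image of $\nu$ by
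$g$ is defined on all subsets of $\omega_1$.  By Fact~\ref{fact:Ulam},
it is concentrated on a countable set $P$.  Hence $\nu$ is concentrated
on $\bigcup_{\xi \in P} Q_\xi$, which is a Baire set of $\mu$-measure
$0$.  \qed

\section{The Cases of the Unit Interval and of Cantor Cubes}
\label{sec:cases}

\begin{thm}[A realcompact, atomless counterexample]
  \label{thm:interval}
  There are a topology $\tau$ on $[0,1]$ and a Baire probability
  measure $\mu$ on $([0,1], \tau)$ such that:
  \begin{enumerate}
  \item $\tau$ is finer than the usual topology, collectionwise normal
    and zero-dimensional, and $([0,1], \tau)$ is a countable union of
    discrete subspaces;
  \item every subspace of $([0,1], \tau)$ is realcompact;
  \item $\mu$ agrees with Lebesgue measure on the usual Borel sets, and
    has the same measure algebra; in particular, $\mu$ is atomless;
  \item every finite Borel measure on $([0,1], \tau)$ is concentrated
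    on a Baire set of $\mu$-measure $0$; in particular, $\mu$ has no
    Borel extension.
  \end{enumerate}
\end{thm}
\proof We apply the construction to the ground space of
Example~\ref{exa:interval}.

(1) Let $V$ be open in the usual topology, and $x \in V$.  There is a
relatively open interval $U$ such that $x \in U$ and
$\overline U \subseteq V$.  By (\ref{eq:strong}) and
Lemma~\ref{lemma:easy}~(1), $\rho (U)$ is a $\tau$-open neighborhood of
$x$ included in $V$.  Hence $V \in \tau$.  The remaining claims are
Theorem~\ref{thm:cwn} and Lemma~\ref{lemma:easy}~(2).

(2) Let $Y$ be a subspace, and $m$ be a $\{0,1\}$-valued Baire
probability measure on $Y$.  By~(1), $Y$ is Tychonoff, and its
inclusion into $[0,1]$, with the usual topology, is continuous.  The
image of $m$ by that inclusion is a $\{0,1\}$-valued Borel probability
measure on $[0,1]$, hence is the Dirac mass at some point $z$.  Then
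$Y \cap \{z\}$ is a Baire subset of $Y$ of $m$-measure $1$, so
$z \in Y$ and $m$ is the Dirac mass at $z$.

(3) By~(1), the usual Borel sets are Baire sets for $\tau$.  The
measure $\mu$ is a restriction of $\widetilde\lambda$, which extends
Lebesgue measure.  The rest is Proposition~\ref{prop:Baire}.

(4) This is Theorem~\ref{thm:singular}.  \qed

\medskip
By Ma\v r\'\i k's theorem, $([0,1], \tau)$ is not countably
paracompact.  It is therefore a Dowker space.

We also obtain that no assumption on the measure algebra of an atomless
measure can guarantee the existence of a Borel extension.

\begin{thm}[Arbitrary atomless measure algebras]
  \label{thm:algebras}
  The measure algebra of any atomless probability space is isomorphic
  to the measure algebra of a Baire probability measure on a
  collectionwise normal space that has no Borel extension.
\end{thm}
\proof By Maharam's theorem \cite{Maharam}, such an algebra is a
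countable product of measure algebras of cubes $\{0,1\}^{\theta_k}$,
where each $\theta_k$ is infinite, with weights $c_k > 0$ that sum to
$1$.  Let $X^{(k)}$ and $\mu_k$ be the space and the measure built from
Example~\ref{exa:cube} with $\theta = \theta_k$.  The topological
coproduct of the spaces $X^{(k)}$ is collectionwise normal, and the
Baire measure $\sum_k c_k \mu_k$ has the required measure algebra, by
Proposition~\ref{prop:Baire}.  A Borel extension of it would restrict
to a Borel extension of each $c_k \mu_k$, contradicting
Theorem~\ref{thm:singular}.  \qed

\begin{rem}
  \label{rem:Pspace}
  No ZFC example of this kind can be a $P$-space, namely a Tychonoff
  space in which countable intersections of open sets are open.  In a
  $P$-space $Y$, the Baire sets are exactly the clopen sets.  Given an
  atomless Baire probability measure on $Y$, repeated halving yields a
  Baire measurable map $h \colon Y \to \{0,1\}^\nat$ whose fibers have
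  measure $0$.  The fibers are open, so $h^{-1} (A)$ is clopen for
  every $A \subseteq \{0,1\}^\nat$.  The image measure is then defined
  on all subsets of $\{0,1\}^\nat$ and vanishes on points.  This
  requires a real-valued measurable cardinal, and contradicts
  Fact~\ref{fact:Ulam} under the continuum hypothesis.
\end{rem}

\begin{rem}
  \label{rem:measurable}
  Some clopen subsets of $([0,1], \tau)$ are not Lebesgue measurable:
  the sets $O_N$, for $N$ small and closed, are both thick and small.
  This cannot be avoided in ZFC, assuming that measurable cardinals are
  consistent.  Indeed, it is then consistent that Lebesgue measure
  extends to all subsets of $[0,1]$ \cite{Solovay}.  In that case, if
  all Baire sets for some topology on $[0,1]$ are Lebesgue measurable,
  then the restriction of Lebesgue measure to them has a Borel
  extension.
\end{rem}

\section{Open Questions}
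\label{sec:open}

\begin{enumerate}
\item Every Baire measure on a perfectly normal space is already a
  Borel measure.  Is there, in ZFC, a \emph{hereditarily} normal
  realcompact space with a Baire probability measure that has no Borel
  extension?
\item The filters of Definition~\ref{defn:top} are given by $2^\cont$
  generators in the case of $[0,1]$.  Is there a first countable, or a
  locally compact, normal space in ZFC that carries an atomless Baire
  probability measure with no Borel extension?
\item A space that carries an atomless Baire probability measure is at
  least as large as the smallest non-null set of reals.  Is there a
  counterexample of exactly that cardinality in ZFC?  Ours has
  cardinality $\cont$.
\item Assume that Lebesgue measure does not extend to all subsets of
  $[0,1]$.  Can one then choose $\tau$ in Theorem~\ref{thm:interval} so
  that every $\tau$-continuous real-valued map is Lebesgue measurable?
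  Remark~\ref{rem:measurable} explains the assumption.
\end{enumerate}

\begin{thebibliography}{JKR76}

\bibitem[arX26]{Pspace}
A Dowker $P$-space of cardinality $\aleph_2$ in ZFC.
Preprint, arXiv:2612.09821, 2026.

\bibitem[Bal96]{Balogh}
Z.~T. Balogh.
A small Dowker space in ZFC.
\emph{Proceedings of the American Mathematical Society},
124(8):2555--2560, 1996.

\bibitem[dC76]{deCaux}
P.~de Caux.
A collectionwise normal weakly $\theta$-refinable Dowker space which is
neither irreducible nor realcompact.
\emph{Topology Proceedings}, 1:67--77, 1976.

\bibitem[EK65]{EK}
R.~Engelking and M.~Kar\l owicz.
Some theorems of set theory and their topological consequences.
\emph{Fundamenta Mathematicae}, 57:275--285, 1965.

\bibitem[Eng89]{Engelking}
R.~Engelking.
\emph{General Topology}.
Heldermann, Berlin, 1989.

\bibitem[Fre03]{Fremlin}
D.~H. Fremlin.
\emph{Measure Theory, Volume 4: Topological Measure Spaces}.
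Torres Fremlin, Colchester, 2003.

\bibitem[Hew50]{Hewitt}
E.~Hewitt.
Linear functionals on spaces of continuous functions.
\emph{Fundamenta Mathematicae}, 37:161--189, 1950.

\bibitem[HJ74]{HJ}
A.~Hajnal and I.~Juh\'asz.
On hereditarily $\alpha$-Lindel\"of and $\alpha$-separable spaces, II.
\emph{Fundamenta Mathematicae}, 81:147--158, 1974.

\bibitem[IT67]{IT}
A.~Ionescu Tulcea and C.~Ionescu Tulcea.
On the existence of a lifting commuting with the left translations of
an arbitrary locally compact group.
In \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical
  Statistics and Probability}, volume~II, part~1, pages 63--97, 1967.

\bibitem[JKR76]{JKR}
I.~Juh\'asz, K.~Kunen, and M.~E. Rudin.
Two more hereditarily separable non-Lindel\"of spaces.
\emph{Canadian Journal of Mathematics}, 28(5):998--1005, 1976.

\bibitem[KM11]{KM}
M.~Kojman and H.~Michalewski.
Borel extensions of Baire measures in ZFC.
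\emph{Fundamenta Mathematicae}, 211:197--223, 2011.

\bibitem[KS98]{KS}
M.~Kojman and S.~Shelah.
A ZFC Dowker space in $\aleph_{\omega+1}$: an application of pcf theory
to topology.
\emph{Proceedings of the American Mathematical Society},
126(8):2459--2465, 1998.

\bibitem[Mah42]{Maharam}
D.~Maharam.
On homogeneous measure algebras.
\emph{Proceedings of the National Academy of Sciences of the USA},
28:108--111, 1942.

\bibitem[Ma\v r57]{Marik}
J.~Ma\v r\'\i k.
The Baire and Borel measure.
\emph{Czechoslovak Mathematical Journal}, 7(2):248--253, 1957.

\bibitem[OT90]{OhtaTamano}
H.~Ohta and K.~Tamano.
Topological spaces whose Baire measure admits a regular Borel
extension.
\emph{Transactions of the American Mathematical Society},
317(1):393--415, 1990.

\bibitem[Rud71]{Rudin}
M.~E. Rudin.
A normal space $X$ for which $X \times I$ is not normal.
\emph{Fundamenta Mathematicae}, 73:179--186, 1971.

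\bibitem[Sol71]{Solovay}
R.~M. Solovay.
Real-valued measurable cardinals.
In \emph{Axiomatic Set Theory}, Proceedings of Symposia in Pure
Mathematics XIII, part~1, pages 397--428. American Mathematical
Society, 1971.

\bibitem[Ula30]{Ulam}
S.~Ulam.
Zur Masstheorie in der allgemeinen Mengenlehre.
\emph{Fundamenta Mathematicae}, 16:140--150, 1930.

\bibitem[Whe83]{Wheeler}
R.~F. Wheeler.
A survey of Baire measures and strict topologies.
\emph{Expositiones Mathematicae}, 1(2):97--190, 1983.

\end{thebibliography}

\end{document}
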